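# On the tile complexity of thin rectangles at temperature 1 in two layers

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper determines how many tile types are needed to build a long thin rectangle when tiles cannot cooperate but may use a second layer. For every fixed height $k\ge 3$ and length $N$, the answer is $\Theta(N^{1/k})$, the same as with cooperation in the plane. The lower bound was known, and we give the matching construction.

In the abstract tile assembly model [9], an assembly grows from a seed by the addition of one tile at a time. At temperature 2, a tile can be made to wait for two neighbours. At temperature 1, one matching glue is enough, so a growing path can only learn about its surroundings by being blocked. Cook, Fu and Schweller [2] showed how to read a bit in this way when a second layer is available: the path branches in two, and tiles placed earlier block exactly one branch. This two-layer setting is called *just-barely 3D*.

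For a $k\times N$ rectangle at temperature 2 in the plane, Aggarwal et al. [1] proved the bounds $O(N^{1/k}+k)$ and $\Omega(N^{1/k}/k)$. At temperature 1 in just-barely 3D, Furcy, Summers and Wendlandt [4] obtained $O(N^{1/\lfloor k/3\rfloor}+\log N)$. Furcy, Summers and Withers [5] proved the lower bound $\Omega(N^{1/k})$ for directed systems. They also lowered the exponent of the upper bound, to $1/\lfloor k/2\rfloor$ in their preprint and to $1/(k-1)$ in the conference version. They left open whether the temperature 2 bound can be reached. For $k=2$ it cannot: Furcy, Summers and Vadnais [3] showed that the complexity is then $\Theta(N)$.

We prove that $k=2$ is the only exception. Like the earlier constructions, ours is a counter run by a path that goes back and forth. It has $k-1$ digits in base $m$, but they are written in *unary*. This still needs only $O(m)$ tile types, and it stretches the assembly from about $m^{k-1}$ to about $m^k$ columns.

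The difficulty is that the path now passes $2k-1$ times through a cross-section of $2k$ cells, and every pass must find out where each digit ends. We treat the passes as the tokens of a sliding puzzle whose hole is the spare cell. For $k\ge3$ this puzzle realizes all even permutations, which is enough to let the first pass send bits to all the others. The argument applies to every box whose cross-section has sides at least 2 and even area at least 6.

Our bound is $O(k^6N^{1/k})$. It is tight for fixed $k$. When $k$ grows with $N$, it is within a factor $O(\log^6N)$ of the lower bound for all $k\le\log N$. We do not remove that factor.

## 2 Definitions and main theorems

### 2.1 Abstract tile assembly model

A *tile type* is a unit cube, which cannot be rotated, with at most one *glue* on each face. An *assembly* is a partial function from the set $\mathbb Z^3$ of *cells* to a finite set $T$ of tile types. A *temperature 1 system* consists of $T$ and a *seed*, which is a single tile. A tile can *attach* at an empty cell if it has the same glue as some neighbouring tile on their common face. Mismatches on other faces are allowed.

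The assemblies obtained from the seed by attachments are *producible*. A producible assembly is *terminal* if nothing can attach to it. The system is *directed* if it has exactly one terminal assembly, and it then *uniquely assembles* the domain of that assembly. In a directed system, every producible assembly is contained in the terminal one. The *directed tile complexity* of a shape is the least $|T|$ of a temperature 1 system that uniquely assembles it.

Let $C$ be the grid graph on $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. Its vertices are called *lanes*. The $N\times a\times b$ *box* is $\{0,\dots,N-1\}\times C$, and *column* $x$ is $\{x\}\times C$. The coordinate $x$ increases to the east. Following [5], a *just-barely 3D $k\times N$ rectangle* is a subset of the $N\times k\times2$ box that contains its whole bottom layer. The complexity of the rectangle is the minimum over these subsets.

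**Theorem 1 (Construction).** *Let $a,b\ge2$ with $ab=2k\ge6$, where $k$ is an integer. For every $N\ge1$, the $N\times a\times b$ box is uniquely assembled by a temperature 1 system with $O(k^6N^{1/k})$ tile types. The implied constant is absolute.*

**Theorem 2 (Thin rectangles).** *For every fixed $k\ge3$, the directed tile complexity of a just-barely 3D $k\times N$ rectangle is $\Theta(N^{1/k})$.*

**Theorem 3 (Boxes).** *For all fixed $a,b\ge2$ such that $ab$ is even and at least 6, the directed tile complexity of the $N\times a\times b$ box is $\Theta(N^{2/(ab)})$.*

From now on, $a$, $b$ and $k$ are as in Theorem 1, and
$$r=2k-1\ge5,\qquad \kappa=k-1\ge2 .$$

### 2.2 Programs

We describe tile sets through their states.

**Definition 1.** A *program* is a finite set of *states*, one of which is the *root*. Every other state $q$ has an *entry direction* $\mathrm{in}(q)$, a unit vector of $\mathbb Z^3$. Each state has a set of *outputs*, which are non-root states with pairwise distinct entry directions. No output of a non-root state $q$ has entry direction $-\mathrm{in}(q)$.

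If a cell $p$ is labelled by $q$, an output $q'$ of $q$ *points to* the cell $p+\mathrm{in}(q')$.

**Definition 2.** A *run* of a program is a finite rooted tree of cells, labelled by states, with the following properties.

1. The root cell is labelled by the root state.
2. The label of every other cell is an output of the label of its parent, and this output points to that cell.
3. For every cell $p$, each output of its label points either to a child of $p$ labelled by that output, or to an ancestor of $p$.

**Lemma 1.** *If a program with $n$ states has a run on a set $S$ of cells, then a temperature 1 system with $n$ tile types uniquely assembles $S$.*

*Proof.* Make one tile type for each state $q$. It has the *input glue* $q$ on its face $-\mathrm{in}(q)$, unless $q$ is the root. For each output $q'$ of $q$, it has the glue $q'$ on its face $\mathrm{in}(q')$. The seed is the root type, placed on the root cell.

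We claim that every producible assembly is the restriction of the run to a subtree containing the root. Suppose that this holds for some assembly, and that a new tile attaches to the tile at $p$. All ancestors of $p$ are present. So the glue used is neither the input glue of $p$ nor an output pointing to an ancestor. It is therefore an output $q'$ pointing to a child labelled $q'$. Only the type $q'$ has glue $q'$ on its face $-\mathrm{in}(q')$, so the new tile agrees with the run. This proves the claim.

Conversely, a missing child of a present cell can always attach. Hence the whole run is the only terminal assembly. ∎

### 2.3 Sliding moves and strands

An *arrangement* places the *tokens* $1,\dots,r$ on distinct lanes. The remaining lane is the *hole*. A *move* slides a token into the hole from an adjacent lane. A sequence of moves is determined by the walk of the hole, and a given walk permutes the contents of the lanes in the same way whatever these contents are. Every sequence $u$ has an inverse $u^{-1}$, which undoes its moves in reverse order.

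The graph $C$ is bipartite, 2-connected and not a cycle. The following is thus a case of Wilson's theorem [8], and the bound on the number of moves is due to Kornhauser, Miller and Spirakis [6].

**Theorem 4 ([8, 6]).** *Fix an arrangement and a lane $h$. The reachable arrangements with hole $h$ form exactly one orbit of the group of even permutations of the tokens. Each of them can be reached in $O(k^3)$ moves.*

**Observation 1.** *Let $A$ be any arrangement.*

1. *If two arrangements differ by exchanging two tokens, then one of them is connected to $A$ by $O(k^3)$ moves.*
2. *From $A$, any three tokens and the hole can be brought to any four prescribed distinct lanes in $O(k^3)$ moves.*

*Proof.* The first point is immediate from Theorem 4. Since $r\ge5$, two tokens are left unconstrained in the second point, so it follows from the first. ∎

**Definition 3.** Consider a sequence of moves through arrangements $A_0,\dots,A_n$. Its *block* consists of $n$ consecutive columns. *Strand* $i$ of the block is the path that enters the $j$-th column from the west in lane $A_{j-1}(i)$ and leaves it to the east in lane $A_j(i)$. It has two cells in that column if token $i$ makes the $j$-th move, and one cell otherwise.

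The $r$ strands partition the cells of the block. We orient the odd strands eastward and the even strands westward.

We fix a *base arrangement* $A$ in which tokens 1 and 2 are adjacent and token 3 is adjacent to the hole.

## 3 Proof of the main theorems

### 3.1 Study of the blocks

We build three blocks. Two of them represent the bits 0 and 1, and the third lets the path turn around. In the assembly, strand 1 of a block will be grown before its other strands, so it is able to block them.

#### 3.1.1 Sending a bit to one strand

**Definition 4.** Let $B_0$ and $B_1$ be two blocks on the same columns, and let $i\ge2$. They *fork* strand $i$ if the two oriented versions of this strand have a common nonempty initial part, followed by a cell $p_0$ in $B_0$ and by a different cell $p_1$ in $B_1$, such that

- $p_0$ belongs to strand 1 of $B_1$, and
- $p_1$ belongs to strand 1 of $B_0$.

The last cell of the common part is the *fork*.

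The next lemma forks one strand and disturbs only two others, which we call the *helpers*.

**Lemma 2.** *Let $1,i,g,g'$ be distinct tokens. There are two sequences of moves from $A$ to $A$, of the same length $O(k^3)$, whose blocks fork strand $i$. Every strand other than $1,i,g,g'$ is the same in both blocks.*

*Proof.* Choose a 4-cycle $h_0h_1h_2h_3$ of $C$, and a path $\ell_1\ell_2\ell_3\ell_4$ of four distinct lanes. For $\varepsilon\in\{0,1\}$, we define a sequence $u_\varepsilon$ in four stages.

*Stage 1.* By Observation 1, bring the hole to $h_0$ and the tokens $g,1,g'$ to $h_1,h_2,h_3$. This stage does not depend on $\varepsilon$. Token $i$ is now on some lane $h$ outside the 4-cycle.

*Stage 2.* Move the hole once around the 4-cycle. It follows $h_0h_1h_2h_3h_0$ if $\varepsilon=0$, and the opposite direction if $\varepsilon=1$. Only $1,g,g'$ move. Token 1 ends on $h_1$ if $\varepsilon=0$, and on $h_3$ if $\varepsilon=1$.

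*Stage 3.* By Observation 1, some walk of the hole from $h_0$ to $\ell_3$ takes the contents of $h,h_1,h_3$ to $\ell_2,\ell_4,\ell_1$ respectively. Use this same walk for both values of $\varepsilon$. Now token $i$ is on $\ell_2$ and the hole is on $\ell_3$. Token 1 is on $\ell_4$ if $\varepsilon=0$, and on $\ell_1$ if $\varepsilon=1$. Up to this point, every token other than $1,g,g'$ has had the same trajectory in both cases.

*Stage 4.* If $\varepsilon=0$, slide token 1 from $\ell_4$ to $\ell_3$, and then back. If $\varepsilon=1$, slide token $i$ from $\ell_2$ to $\ell_3$, and then token 1 from $\ell_1$ to $\ell_2$.

Let $x$ and $x+1$ be the two columns of Stage 4. The table shows which strand occupies each of their cells on the four lanes. A dot stands for a helper.

| lane | $\varepsilon=0$, column $x$ | $\varepsilon=0$, column $x+1$ | $\varepsilon=1$, column $x$ | $\varepsilon=1$, column $x+1$ |
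|---|---|---|---|---|
| $\ell_4$ | 1 | 1 | · | · |
| $\ell_3$ | 1 | 1 | $i$ | $i$ |
| $\ell_2$ | $i$ | $i$ | $i$ | 1 |
| $\ell_1$ | · | · | 1 | 1 |

Followed from the west, the two versions of strand $i$ agree up to $(x,\ell_2)$. The next cell is $p_0=(x+1,\ell_2)$ if $\varepsilon=0$, and $p_1=(x,\ell_3)$ if $\varepsilon=1$. Each of these two cells belongs to strand 1 in the other case.

The required sequences are $u_0u_0^{-1}$ and $u_1u_1^{-1}$. They go from $A$ to $A$ and have the same length. They give the same trajectory to every token other than $1,i,g,g'$. Their blocks fork strand $i$ if it is oriented eastward. Each block is its own east–west mirror image, so they also fork strand $i$ if it is oriented westward. ∎

#### 3.1.2 Sending a bit to all strands

The route of a helper depends on the bit, so a strand must reach its own fork before it serves as a helper. We arrange this by letting the strands of each direction help those of the other direction.

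**Lemma 3.** *There are two blocks $K_0$ and $K_1$, from $A$ to $A$ and of the same length $L=O(k^4)$, which fork every strand $i\ge2$.*

*Proof.* The block $K_\varepsilon$ is a concatenation of blocks given by Lemma 2, all taken with the value $\varepsilon$.

- Its western part has one block for each odd $i\ge3$, with helpers 2 and 4.
- Its eastern part has one block for each even $i$, with helpers 3 and 5.

An odd strand $i\ge3$ starts in the western part, where it is never a helper. It is therefore the same in $K_0$ and $K_1$ until it enters its own block, where it is forked. An even strand starts in the eastern part, where it is never a helper, and the same argument applies. ∎

#### 3.1.3 Turning around

**Lemma 4.** *There is a set $J$ of $O(k^3)$ consecutive columns, called the* junction*, with the following property. When $J$ is placed between two blocks from $A$ to $A$, its cells are partitioned into paths that connect*

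1. *strand 1 of the western block to strand 2 of the western block;*
2. *strand $i+2$ of the western block to strand $i$ of the eastern block, for $1\le i\le r-2$;*
3. *strand $r-1$ of the eastern block to strand $r$ of the eastern block.*

*Proof.* In the first column, token 3 slides into the hole. The cells of tokens 1 and 2, which are adjacent, are joined, and these two strands end there.

In the second column, token 3 slides back. Two new strands start on the lanes left by tokens 1 and 2, and their cells in this column are joined. Both columns are completely filled.

Rename the tokens $3,\dots,r$ as $1,\dots,r-2$, and name the new tokens $r-1$ and $r$. The two ways of naming the new tokens differ by an exchange. By Observation 1, one of them gives an arrangement that can be taken to $A$ in $O(k^3)$ moves. Choose that one, and append the block of these moves. ∎

All these connections respect the orientations of the strands.

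### 3.2 The counting path

We first describe a bi-infinite path that fills $\mathbb Z\times C$. We then show that a small program follows it, and finally cut it to length $N$.

#### 3.2.1 Slots and rounds

Fix an integer $m\ge2$. The *digits* of an integer $v$ are the $\kappa$ base-$m$ digits of $v\bmod m^\kappa$, numbered from 0 starting with the least significant. Write each $t\in\mathbb Z$ as $t=\kappa v+j$ with $0\le j<\kappa$. Let $d_t$ be digit $j$ of $v$. Let $c_t=1$ if the $j$ lowest digits of $v-1$ all equal $m-1$, and $c_t=0$ otherwise. In particular $c_t=1$ when $j=0$.

**Observation 2.** *We have $d_t=(d_{t-\kappa}+c_t)\bmod m$. The outgoing carry $c'_t=\lfloor(d_{t-\kappa}+c_t)/m\rfloor$ equals $c_{t+1}$ when $j<\kappa-1$. When $j=\kappa-1$, we have $c'_t=1$ if and only if $m^\kappa$ divides $v$.*

This is the usual rule for adding 1 to $v-1$.

*Slot* $s$ is the concatenation, from west to east,
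$$K_1\,(K_0)^{d_s}\,K_1\,J .$$
Its length is at least $d_s$, and at most some $\Lambda=O(k^4m)$. Place the slots $s\in\mathbb Z$ side by side in increasing order, so that they fill $\mathbb Z\times C$. *Strand $i$ of a slot* is the concatenation of the strands $i$ of its blocks $K_0$ and $K_1$.

*Round* $t$ is the following path.

1. It starts in the first column of slot $t-\kappa$ and goes east. It follows strand $r$ of slot $t-\kappa$, strand $r-2$ of the next slot, and so on, until it has followed strand 1 of slot $t$.
2. It turns in the junction of slot $t$ and goes west. It follows strand 2 of slot $t$, strand 4 of the previous slot, and so on, until it has followed strand $2\kappa=r-1$ of slot $t-\kappa+1$.
3. It turns in the junction of slot $t-\kappa$, and ends just before the first cell of round $t+1$.

**Lemma 5.** *The concatenation $\Pi$ of all rounds visits every cell of $\mathbb Z\times C$ exactly once. Round $t$ lies in the slots $t-\kappa,\dots,t$. Strand 1 of slot $s$ belongs to round $s$, and precedes the other strands of this slot on $\Pi$.*

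*Proof.* By Lemma 4, the rounds are paths and consecutive rounds are connected. In slot $s$, strand $2n+1$ belongs to round $s+n$ for $0\le n\le\kappa$, and strand $2n+2$ belongs to round $s+n$ for $0\le n<\kappa$. Each path of a junction is used once, right after the strand that enters it. The strands and the paths of the junctions partition the cells, and all the claims follow. ∎

#### 3.2.2 Following the path with few states

Round $t$ will read $d_{t-\kappa}$ along strand $r$, add the carry, bring the result east, and write $d_t$ along strand 1. Along the other strands, it reads bits only to know where the slot ends.

**Lemma 6.** *There is a set of $O(k^6m)$ states, with entry directions and outputs as in Definition 1, and a labelling of $\Pi$ by these states, with the following properties.*

1. *The label of each cell has an output that points to the next cell of $\Pi$ and is the label of that cell.*
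2. *The only other outputs occur at forks, and they point to cells on strand 1 of the same slot.*
3. *Some state $q^*$ labels the last cell of strand 1 of slot $t$ for every $t\equiv\kappa-1\pmod{\kappa m^\kappa}$, and labels no other cell.*

*Proof.* A *memory* is a tuple $(i,j,c,d,\varphi)$ with
$$1\le i\le r,\quad 0\le j<\kappa,\quad c\in\{0,1\},\quad 0\le d<m,\quad \varphi\in\{\mathsf{start},\mathsf{middle},\mathsf{end}\}.$$
Each memory has a *route*, which takes the path through one block or one junction.

- **Reading** ($\varphi\ne\mathsf{end}$ and $i\ge2$). The route is a tree. It consists of the common initial part of strand $i$ in $K_0$ and $K_1$, followed after the fork by separate copies of the two continuations. The *bit* of a continuation is the index of its block.
- **Writing** ($\varphi\ne\mathsf{end}$ and $i=1$). The route is strand 1 of $K_\varepsilon$, and its bit is $\varepsilon$. Here $\varepsilon=0$ if $\varphi=\mathsf{middle}$ and $d>0$, and $\varepsilon=1$ otherwise.
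- **Junction** ($\varphi=\mathsf{end}$). The route is the path of $J$ entered by strand $i$.

A state is a memory together with a node of its route. Its entry direction is the direction of the step into that node. For the first node, this is east if $i$ is odd and west if $i$ is even.

The outputs of a state are the states with the same memory at the following nodes of the route. There are two of them at a fork. A final node has one output, namely the first node of the route of the updated memory. The updates are as follows.

- **After a bit 0.** If $i=r$, add 1 to $d$ modulo $m$. If $i=1$, subtract 1 from $d$.
- **After a bit 1.** Change $\varphi$ from $\mathsf{start}$ to $\mathsf{middle}$, or from $\mathsf{middle}$ to $\mathsf{end}$. In the second case, if $i=r$, replace $(d,c)$ by $\big((d+c)\bmod m,\ \lfloor(d+c)/m\rfloor\big)$.
- **After a junction.** Set $\varphi=\mathsf{start}$, and let $i$ be the number of the strand that has been reached. If this number is $r$, add 1 to $j$ modulo $\kappa$, and set $c=1$ if $j$ has become 0.

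There are $O(k^2m)$ memories. A route has $O(k^4)$ nodes, since a strand has at most two cells per column. This gives $O(k^6m)$ states.

Start round $t$ with the memory $(r,\ t\bmod\kappa,\ c_t,\ 0,\ \mathsf{start})$. Label its cells by following the outputs, taking at each fork the continuation that lies on $\Pi$. We check that the routes match $\Pi$.

The bits of slot $s$ form the word $1\,0^{d_s}\,1$ in both directions. A reading strand therefore reaches $\varphi=\mathsf{end}$ exactly when it arrives at a junction. After strand $r$ of slot $t-\kappa$, the pair $(d,c)$ equals $(d_t,c'_t)$ by Observation 2. It stays unchanged until strand 1 of slot $t$ is reached. The writing routes then produce $1\,0^{d_t}\,1$, which is the word of slot $t$, and leave $d=0$. The westward strands change neither $d$ nor $c$. By Observation 2 again, the final turn gives the memory $(r,\ (t+1)\bmod\kappa,\ c_{t+1},\ 0,\ \mathsf{start})$. This proves property 1.

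At a fork in a copy of $K_\varepsilon$, the unused output points to the cell $p_{1-\varepsilon}$ of Definition 4. By Lemma 3, this cell is on strand 1 of that copy. This proves property 2.

Let $q^*$ be the final node of the route of the memory $(1,\ \kappa-1,\ 1,\ 0,\ \mathsf{middle})$. It occurs exactly at the end of strand 1 in the rounds $t$ with $t\equiv\kappa-1\pmod\kappa$ and $c'_t=1$. Property 3 follows from the last statement of Observation 2. ∎

#### 3.2.3 Proving the main theorems

It remains to start and stop the path so that it fills a box of exactly the required length.

*Proof of Theorem 1.* Let $m=\lceil N^{1/k}\rceil+1$, so that $m\le3N^{1/k}$. Let $e=\kappa m^\kappa+\kappa-1$. The total length of the slots $0,\dots,e$ is at least
$$\sum_{s=0}^{\kappa m^\kappa-1}d_s=\kappa\,m^\kappa\,\frac{m-1}{2}\ \ge\ (m-1)^k\ \ge\ N .$$

Translate the slots so that column $N-1$ is the first column of slot $e+1$. Slot 0 then starts at a negative column. Let $f$ be the least integer such that slot $f-2\kappa$ starts at a column $x\ge1$. Then $f>2\kappa$, and column 0 belongs to slot $f-2\kappa-1$.

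If $f>e$, then $N\le(2\kappa+1)\Lambda+1$, so the box has $O(k^2\Lambda)=O(k^6m)$ cells. In this case we take a spanning tree of the box, give each cell its own state, and apply Lemma 1. Assume from now on that $f\le e$.

Let $P$ be the part of $\Pi$ that goes from the first cell of round $f-\kappa$ to the last cell of strand 1 of slot $e$. By Lemma 5, it lies in the slots $f-2\kappa,\dots,e$, hence in the columns $1,\dots,N-2$. Let $W$ and $E$ be the sets of cells of the box that come before and after $P$ on $\Pi$. Then $W$, $P$ and $E$ partition the box.

*The sets $W$ and $E$ are connected.* By Lemma 5, the cells of column 0 belong to rounds before $f-\kappa$, so this column is contained in $W$. Similarly, column $N-1$ is contained in $E$.

The part of $\Pi$ before $P$ comes from the far west and lies in slots of index less than $f-\kappa$. So each of its maximal subpaths inside the box starts in column 0. Since a column is connected, $W$ is connected. The part of $\Pi$ after $P$ goes to the far east and lies in slots of index at least $e-\kappa$. So each of its maximal subpaths inside the box ends in column $N-1$, and $E$ is connected. Moreover, $W$ contains the cell just before $P$ on $\Pi$, and $E$ contains the cell just after $P$.

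*The tree.* Take the path $P$, rooted at its first cell. Attach a spanning tree of $W$ to its first cell, and a spanning tree of $E$ to its last cell, in each case through the adjacent edge of $\Pi$.

*The labels.* Give a new state of its own to each cell of $W$, of $E$, and of the rounds $f-\kappa,\dots,f-1$. The outputs of such a state are the labels of the children of its cell. Label the rest of $P$ as in Lemma 6.

We have $\kappa\le f\le e$, and $e$ is the only integer in $[\kappa,e]$ that is congruent to $\kappa-1$ modulo $\kappa m^\kappa$. Hence $q^*$ labels the last cell of $P$ and no other cell of the tree. Replace the output of $q^*$ by the label of its child in $E$.

*This is a run.* Conditions 1 and 2 of Definition 2 hold by construction and by Lemma 6. Condition 3 needs checking only for the unused outputs at forks. Such a fork lies in a round $t\ge f$, hence in a slot $s\ge f-\kappa$. Its unused output points to strand 1 of slot $s$. By Lemma 5, this strand belongs to round $s$ and precedes the fork, so it lies on $P$ before the fork. The output thus points to an ancestor.

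*Number of states.* The cells with their own state lie in the slots $f-2\kappa-1,\dots,f-1$, in the slots $e-\kappa,\dots,e$, and in column $N-1$. There are $O(k^2\Lambda)=O(k^6m)$ of them. Lemma 6 contributes $O(k^6m)$ further states. By Lemma 1, the box is uniquely assembled with $O(k^6N^{1/k})$ tile types. ∎

*Proof of Theorems 2 and 3.* The $N\times k\times2$ box is a just-barely 3D $k\times N$ rectangle, so Theorem 1 gives both upper bounds. The lower bound of Theorem 2 is Theorem 1 of [5]. Lemma 7 below gives it again, and also gives the lower bound of Theorem 3. ∎

## A The lower bound for any cross-section

The argument of this appendix is that of Furcy, Summers and Withers [5], who refined the window movie lemma of [7]. They state it for $b=2$. We include it to show that only the area of the cross-section matters.

**Lemma 7.** *Suppose that a directed temperature 1 system with tile set $T$ has a terminal assembly $\alpha$ that lies in the $N\times a\times b$ box and meets both columns $0$ and $N-1$. Then $N-1\le2\,(2k+1)!\,|T|^k$.*

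*Proof.* By symmetry, assume that the seed is at least $(N-1)/2$ columns west of column $N-1$. Choose a simple path $P$ of tiles of $\alpha$, each bound to the previous one, from the seed to column $N-1$.

A *window* is a plane between two consecutive columns, east of the seed and west of column $N-1$. The path crosses each window an odd number of times, in distinct lanes, alternately eastward and westward. So at most $k$ crossings are eastward. The *record* of a window consists of the sequence of lanes of its crossings, together with the types of the tiles reached by its eastward crossings. There are at most $(2k+1)!\,|T|^k$ records. It suffices to show that distinct windows have distinct records.

Suppose that two windows have the same record, and that the second is the translate of the first by an eastward vector $\vec v$. Cutting $P$ at the first window and at the second gives
$$P=U_1V_1\cdots U_nV_n=U'_1V'_1\cdots U'_nV'_n ,$$
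where the pieces $U_i,U'_i$ are west of their window and the pieces $V_i,V'_i$ are east of it. Let
$$Q_i=U'_1\,(V_1+\vec v)\cdots U'_i\,(V_i+\vec v).$$
Its cells are distinct, because the pieces $U'$ and the pieces $V+\vec v$ lie on opposite sides of the second window.

We show by induction that $Q_i$ can be grown from the seed. The first tile of $V_i+\vec v$ is the first tile of $V'_i$, since the records agree. It therefore binds to the last tile of $U'_i$. For $i<n$, the last cell of $V_i+\vec v$ is the last cell of $V'_i$. Since $Q_i$ is producible and the system is directed, $Q_i$ places the tile of $\alpha$ on that cell. This tile binds to the first tile of $U'_{i+1}$, and the induction continues.

So $Q_n$ is producible. It ends east of column $N-1$, which is a contradiction. ∎
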